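\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{\mathfrak{M}}

\title[Calabi-Yau families with Yukawa coupling of length one]
{A toric proof of the Sheng-Xu-Zuo theorem on Calabi-Yau families
with Yukawa coupling of length one}
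\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheng, Xu and Zuo proved that, for odd $n\geq 3$, cyclic covers of
$\P^n$ branched along $n+3$ hyperplanes give a maximal family of
Calabi-Yau manifolds with Yukawa coupling of length one, related to
arithmetic ball quotients for $n=3,5,9$. We give a short proof of
their theorem. All members of the family are cut out of one smooth
toric variety by two linear equations. Maximality and the length are
read off from the logarithmic normal sequence, and one integration by
parts identifies the periods with those of Deligne-Mostow.
\end{abstract}

\maketitle

\section{Introduction}
By the local Torelli theorem, a first order deformation of a
Calabi-Yau (CY) manifold is detected by its effect on the holomorphic
volume form. The Yukawa coupling length of Viehweg-Zuo \cite{VZ}
records how far this form can be moved through the Hodge filtration.
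Let $f:\sX\to B$ be a family of projective CY $n$-folds, with Hodge
bundles $E^{p,q}=R^qf_*\Omega^p_{\sX/B}$ and Higgs field
$$
\theta^{p,q}:E^{p,q}\to E^{p-1,q+1}\otimes\Omega_B .
$$
The \emph{length} $\varsigma(f)$ is the largest $i$ for which the
iterate
$$
\theta^i:E^{n,0}\to E^{n-i,i}\otimes S^i\Omega_B
$$
is nonzero. One calls $f$ \emph{maximal} if it is versal at every
point of $B$. Maximal families of length one are of interest because,
by Liu-Todorov-Yau-Zuo \cite{LTYZ}, their moduli spaces satisfy
Shafarevich's finiteness conjecture. Examples in every odd dimension
$n\geq3$ were found by Sheng, Xu and Zuo, and the purpose of this note
is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{SXZ}}]\label{main}
Let $n\geq 3$ be odd, and let $\M=\M_{n,n+3}$ be the moduli space of
ordered arrangements of $n+3$ hyperplanes of $\P^n$ in general
position. Denote by $f_n:\sX_n\to\M$ the family of cyclic covers of
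$\P^n$ of degree $\frac{n+3}{2}$ branched along these arrangements.
\begin{itemize}
\item[(i)] There is a simultaneous crepant resolution
$\tilde f_n:\tilde\sX_n\to\M$ of $f_n$, and it is a maximal family of
projective CY $n$-folds.
\item[(ii)] One has $\varsigma(\tilde f_n)=1$, so that $\tilde f_n$
satisfies Shafarevich's conjecture.
\item[(iii)] For $n=3$, the family $\tilde f_3$ extends to a Shimura
family over an arithmetic quotient of $\B^3$.
\item[(iv)] For $n=5,9$, a sub $\Q$-PVHS of $R^n\tilde f_{n*}\Q$
uniformizes a Zariski open subset of an arithmetic quotient of $\B^n$.
\end{itemize}
\end{theorem}

Here PVHS stands for polarized variation of Hodge structure. Statement
(iv) means that the period map takes values in the ball $\B^n$ and
identifies $\M$ with a Zariski open subset of $\Gamma\backslash\B^n$,
with $\Gamma$ arithmetic. For $n=9$ the hyperplanes must be taken
unordered in this identification, as in Mostow's theorem \cite{Mo}.
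Statement (iii) means that the whole of $R^3\tilde f_{3*}\Q$ has this
property, and that $\tilde f_3$ extends to a flat projective family
over all of $\Gamma\backslash\B^3$. See Remark \ref{final} on these
two points.

The proof in \cite{SXZ} develops a resolution algorithm for binomial
hypersurfaces and follows the mixed Hodge structure through each
blow-up. It takes the Hodge numbers from the Jacobian ring of a Kummer
cover, writes the cyclic cover as a quotient of a power of a curve,
and determines its Hodge structure by the Abel-Jacobi map. Only then
do (i) and (ii) follow. The later work of Sheng-Xu \cite{SX} builds on
these steps. Closest to this note is the work of Yu-Zheng \cite{YZ}.
They compute the Galois invariant deformations of a singular cyclic
cover by logarithmic vector fields, and recognize Hodge structures of
ball type from an Euler characteristic. We use both ideas. For the
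crepant resolution they rely on \cite{SXZ}.

We resolve a single toric variety, independent of the arrangement, and
obtain the fibers of $\tilde f_n$ as linear sections of it. The
exceptional divisors are then visibly rational, and the exact sequence
\eqref{normal} yields both maximality and length one. No curve and no
table of Hodge numbers enters this argument. For (iii) and (iv) we
check that the volume form satisfies Lauricella's differential
equations. We also construct the extension in (iii), whose details are
left out in \cite{SXZ}.

Apart from textbook facts (see \cite{Fu} for toric varieties), we quote
only two results, both also used in \cite{SXZ}: the finiteness theorem
of \cite{LTYZ}, and the theory of Deligne-Mostow \cite{DM}, \cite{Mo}
for points on $\P^1$. Neither is needed for (i) or for the equality
$\varsigma(\tilde f_n)=1$.

\section{The cyclic cover and its toric resolution}\label{sec:res}
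Throughout, $n\geq3$ is odd, $m=n+3$, $r=\frac m2$ and
$\alpha=\frac1r$. A CY $n$-fold is a smooth projective variety with
trivial canonical bundle and $H^i(\sO)=0$ for $0<i<n$. Tangent sheaves
are denoted by $\sT$.

\subsection{The cyclic cover as a linear section}
An ordered arrangement in general position has a unique normal form
$$
x_0,\ \dots,\ x_n,\quad \sum_{i=0}^n x_i,\quad \sum_{i=0}^n s_ix_i ,
$$
where $s_0=1$ and $s_0,\dots,s_n$ are distinct and nonzero. Thus
$s_1,\dots,s_n$ are coordinates on $\M$. Equivalently, the arrangement
$H=\sum H_i$ is cut by the coordinate hyperplanes of $\P^{m-1}$ on the
$n$-plane
\begin{equation}\label{linear}
P=P_s:\qquad x_{n+1}=\sum_{i=0}^n x_i,\qquad
x_{n+2}=\sum_{i=0}^n s_ix_i .
\end{equation}
General position says that $P$ is transversal to all orbits of the
torus $\T$ of $\P^{m-1}$. In the total space of $\sO_{\P^{m-1}}(2)$
consider
$$
Y:\qquad y^r=x_0x_1\cdots x_{m-1}.
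$$
This is a projective toric variety. Its torus $\tilde\T$ is an
extension of $\T$ by the group $\mu_r$, which acts on $y$ by
multiplication. The fiber $X=X_s$ of $f_n$ is the inverse image of
$P_s$ in $Y$.

\subsection{The crepant resolution}
We resolve $Y$ instead of $X$, in the manner of Batyrev \cite{Ba}. The
triangulation below is the standard one of a dilated simplex
\cite[Ch.~III]{KKMS}; for its use in crepant resolutions see
\cite{DHZ}.

\begin{lemma}\label{toric}
There is a projective toric resolution $\tilde Y\to Y$ such that, with
$\rho:\tilde Y\to\P^{m-1}$ the induced map, the following hold.
\begin{itemize}
\item[(a)] The divisor of $y$ on $\tilde Y$ is the reduced toric
boundary.
\item[(b)] Every boundary orbit $O$ of $\tilde Y$ is a product
$\rho(O)\times A$ over $\rho(O)$, where $A$ is a torus, and $\mu_r$
acts on $O$ through translations of $A$.
\end{itemize}
\end{lemma}

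\begin{proof}
Let $Z\subset\C^{m+1}$ be the normal affine toric variety defined by
the equation of $Y$. The monomials $x_0\cdots x_{j-1}$
$(1\leq j\leq m-1)$ and $y$ form a basis of its character lattice. In
the dual coordinates $(u_1,\dots,u_{m-1},t)$, its cone is the cone
over the simplex
$$
\Delta=\{0\leq u_1\leq\dots\leq u_{m-1}\leq r\}
$$
placed at height $t=1$. Put $u_0=0$ and cut $\R^{m-1}$ by the
hyperplanes $u_j-u_i=k$, where $i<j$ and $k\in\Z$. Those with $i=0$
cut it into unit cubes. The others cut each cube into the unimodular
simplices given by the orderings of the fractional parts of the $u_j$.
The facets of $\Delta$ lie on such hyperplanes, so $\Delta$ is
triangulated by unimodular simplices. The cones over them are the
domains of linearity of the convex function
$$
\sum_{i<j}\ \sum_{k=0}^r|u_j-u_i-kt|,
$$
so they define a projective toric resolution $\tilde Z\to Z$. All rays
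are generated at height one, which says that $y$ has a simple zero on
every boundary divisor.

Now remove the fiber over the origin and divide by the subtorus $\C^*$
acting by $(x,y)\mapsto(\lambda x,\lambda^2y)$. The quotient
$\tilde Y$ is covered by the slices $\{x_j=1\}$ of $\tilde Z$, hence is
smooth. It is projective over $Y$, as an equivariant relatively ample
line bundle descends. It satisfies (a).

Let $O'$ be the image of $O$ in $Y$. The cocharacter lattices of $O$
and $O'$ are both quotients of that of $\tilde\T$. So the map between
them is surjective, hence split, and $O\simeq O'\times A$. Since $y=0$
on $O'$, this orbit maps isomorphically onto $\rho(O)$ and is fixed
pointwise by $\mu_r$. This gives (b).
\end{proof}

Define
$$
\tilde f_n:\ \tilde\sX_n=\{(p,s)\in\tilde Y\times\M:\ \rho(p)\in P_s\}
\longrightarrow\M .
$$
Write $\tilde X=\rho^{-1}(P)$ for a fiber, $D$ for its intersection
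with the boundary of $\tilde Y$, and $U=\tilde X\setminus D$. Then $U$
is the part of $X$ over $P\setminus H$. It is an \'etale $\mu_r$-cover
of this affine variety.

\begin{proposition}\label{CY}
The family $\tilde f_n$ is a simultaneous crepant resolution of $f_n$
by CY manifolds. The divisor $D$ has simple normal crossings and its
components are rational. One has
\begin{equation}\label{pullback}
\sT_{\tilde X}(-\log D)=\rho^*\sT_P(-\log H),
\end{equation}
and likewise for the total spaces over $\M$. There is an exact
sequence (cf.\ \cite{DK})
\begin{equation}\label{normal}
0\to\sT_P(-\log H)\to\sO_P^{\oplus (m-1)}\to\sO_P(1)^{\oplus2}\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The map $\rho$ sends each orbit of $\tilde Y$ submersively onto an
orbit of $\P^{m-1}$. So the two equations \eqref{linear} cut every
orbit of $\tilde Y$ transversally. Hence $\tilde f_n$ is smooth and
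projective of relative dimension $n$, and $D$ is a simple normal
crossing divisor. In particular $U$ is dense in $\tilde X$, and
$\tilde X\to X$ is a resolution. By Lemma \ref{toric}(b), the strata
of $D$ are the varieties
\begin{equation}\label{strata}
\tilde X\cap O\simeq(P\cap\rho(O))\times A .
\end{equation}
They are rational, since $P\cap\rho(O)$ is open in a linear space.

On a smooth toric variety, the sheaf of vector fields tangent to the
boundary is freely generated by the Lie algebra of the torus.
Differentiating the equations \eqref{linear} along these fields gives
\eqref{normal}, which is exact on the right by transversality. As
$\tilde\T$ and $\T$ have the same Lie algebra, the same operation on
$\tilde Y$ gives the pull-back of \eqref{normal}. This proves
\eqref{pullback}. For the total spaces, argue in the same way on
$\tilde Y\times\M$ and $\P^{m-1}\times\M$.

Let $\Omega=\sum_{i=0}^n(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots
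\wedge dx_n$. Then $\Omega/(x_0\cdots x_{m-1})$ trivializes
$K_P(H)\otimes\sO(-2)$. By \eqref{pullback} and Lemma \ref{toric}(a),
$$
\omega=\frac{y\,\Omega}{x_0\cdots x_{m-1}}
$$
is a holomorphic $n$-form on $\tilde X$ without zeros. So
$K_{\tilde X}$ is trivial and the resolution is crepant. Finally, $X$
is locally the product of a hypersurface $y^r=z_1\cdots z_k$ with a
smooth space. Its singularities are therefore toric, hence rational,
and
\begin{equation}\label{push}
R\rho_*\sO_{\tilde X}=\bigoplus_{k=0}^{r-1}\sO_P(-2k).
\end{equation}
Thus $H^i(\tilde X,\sO)=0$ for $0<i<n$.
\end{proof}

\subsection{All deformations come from the arrangement}
We compare deformations of $\tilde X$ with those of the pair $(P,H)$.
For double covers this method is found in Cynk-van Straten \cite{CvS};
see also \cite[\S2]{YZ}.

\begin{proposition}\label{KS}
For every $s\in\M$, the Kodaira-Spencer map
$T_s\M\to H^1(\tilde X,\sT_{\tilde X})$ is an isomorphism.
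\end{proposition}

\begin{proof}
Lift a tangent vector of $\M$ locally to vector fields on the family
of the $P_s$ which are tangent to the hyperplanes. By Proposition
\ref{CY}, these pull back to local lifts on $\tilde\sX_n$. So the
Kodaira-Spencer map is the composite
$$
T_s\M\xrightarrow{a}H^1(\sT_P(-\log H))
\xrightarrow{b}H^1(\sT_{\tilde X}(-\log D))
\xrightarrow{c}H^1(\sT_{\tilde X}).
$$
We show that each arrow is bijective.

As $H^1(\sT_P)=0$, the sequence
$0\to\sT_P(-\log H)\to\sT_P\to\bigoplus N_{H_i/P}\to0$ identifies the
target of $a$ with $\bigoplus H^0(N_{H_i/P})/H^0(\sT_P)$. This is the
space of first order motions of the hyperplanes modulo projective
transformations, that is, $T_s\M$.

By \eqref{pullback} and \eqref{push}, the map $b$ is the inclusion of
the summand $k=0$ in
$$
\bigoplus_{k=0}^{r-1}H^1\bigl(P,\sT_P(-\log H)\otimes\sO(-2k)\bigr).
$$
The other summands vanish by \eqref{normal}, because
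$H^0(\sO_P(1-2k))=0$ and $H^1(\sO_P(-2k))=0$ for $k\geq1$.

The quotient $\sT_{\tilde X}/\sT_{\tilde X}(-\log D)$ is the sum of
the normal bundles of the components $D_j$ of $D$. By adjunction these
are the canonical bundles $K_{D_j}$. Each $D_j$ is smooth, projective
and rational of dimension $n-1\geq2$, so
$H^0(K_{D_j})=H^1(K_{D_j})=0$ by Serre duality. Hence $c$ is
bijective.
\end{proof}

\section{The Hodge structure of the resolved cover}
A subscript $\psi$ denotes the eigenspace for a character $\psi$ of
$\mu_r$. The form $\omega$ belongs to the tautological character
$\chi$. Put $\HH=R^n\tilde f_{n*}\C$.

\subsection{The eigenspace of the volume form}
For the singular cover, the following count appears in \cite[\S1]{Ar}
and \cite[\S3]{YZ}.

\begin{lemma}\label{count}
The restriction $H^n(\tilde X,\C)_\chi\to H^n(U,\C)_\chi$ is an
isomorphism, and both spaces have dimension $n+1$.
\end{lemma}

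\begin{proof}
On each stratum \eqref{strata}, the group $\mu_r$ acts through the
connected group $A$, hence trivially on cohomology with compact
supports. So $H^*(D)_\psi=0$ and $H^*_c(U)_\psi=H^*(\tilde X)_\psi$
for every $\psi\neq1$. By Poincar\'e duality also
$H^*(\tilde X)_\psi=H^*(U)_\psi$. As $U$ is smooth and affine, these
groups vanish outside degree $n$.

Now $H^*(U)_\chi$ is the cohomology of a rank one local system on
$P\setminus H$. Its Euler characteristic is therefore
$e(P\setminus H)=\deg c_n(\sT_P(-\log H))$. By \eqref{normal} this is
the coefficient of $t^n$ in $(1+t)^{-2}$, namely $(-1)^n(n+1)$.
\end{proof}

Let $\partial_i$ be the Gauss-Manin derivative with respect to $s_i$.

\begin{corollary}\label{flat}
One has $H^n(\tilde X,\C)_\chi=H^{n,0}\oplus H^{n-1,1}$, and
$\omega,\partial_1\omega,\dots,\partial_n\omega$ is a basis of this
space.
\end{corollary}

\begin{proof}
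By Griffiths, $\partial_i\omega$ lies in $H^{n,0}\oplus H^{n-1,1}$,
and its second component is the contraction of $\omega$ with the
Kodaira-Spencer class of $\partial/\partial s_i$. Contraction with
$\omega$ is an isomorphism $\sT_{\tilde X}\to\Omega^{n-1}_{\tilde X}$.
So by Proposition \ref{KS} the $n+1$ classes form a basis of
$H^{n,0}\oplus H^{n-1,1}$. They lie in the $\chi$-eigenspace, because
$\partial_i$ commutes with $\mu_r$, and they span it by Lemma
\ref{count}.
\end{proof}

\subsection{The Picard-Fuchs equations and the cyclic cover of $\P^1$}
This paragraph is needed only for (iii) and (iv). We may regard $\M$
as the moduli space of $m$ distinct ordered points
$(s_0,\dots,s_n,0,\infty)$ of $\P^1$. Consider the smooth projective
curve and the holomorphic form
$$
C_s:\quad w^r=z\prod_{i=0}^n(z-s_i),\qquad\qquad\eta=\frac{dz}{w}.
$$
The $\mu_r$-eigenspaces of $H^1(C_s,\C)$ containing $\eta$ form the
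Deligne-Mostow local system $\V$ with weights $(\alpha,\dots,\alpha)$.
By \cite[\S2 and Proposition 3.9]{DM}, it has a flat hermitian form of
signature $(1,n)$ which is positive on $\eta$, and
$\eta,\partial_1\eta,\dots,\partial_n\eta$ is a basis of each fiber.

The next proposition is a cohomological form of a classical fact:
Lauricella's function $F_D$ is represented both by an $n$-fold
integral and by a simple integral (see \cite{Ca}).

\begin{proposition}\label{PF}
There is an isomorphism of local systems $\HH_\chi\simeq\V$ which
carries $\omega$ to $\eta$.
\end{proposition}

\begin{proof}
For symmetry we let $s_0$ vary too, which does not affect the
constructions. We claim that the classes $\phi=\omega$ and $\phi=\eta$
both satisfy
\begin{align}
\sum_{i=0}^ns_i\partial_i\phi&=(\alpha-1)\phi,\label{euler}\\
(s_i-s_j)\partial_i\partial_j\phi&=
\alpha(\partial_i\phi-\partial_j\phi)\qquad(0\leq i<j\leq n).\label{EPD}
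\end{align}

Rescaling $z$ shows that the periods of $\eta$ are homogeneous in $s$
of degree $1-(n+2)\alpha=\alpha-1$. This is \eqref{euler}. Equation
\eqref{EPD} holds for the form itself, since
$\partial_i\eta=\alpha\eta/(z-s_i)$.

For $\omega$ we may compute on $U$, by Lemma \ref{count}. In the
affine chart $x_0+\dots+x_n=1$, with $\ell=\sum_{i=0}^ns_ix_i$, we have
$$
\omega=(x_0\cdots x_n\ell)^{\alpha-1}\,dx_1\wedge\dots\wedge dx_n .
$$
Differentiation under the integral sign gives
$$
\partial_i\omega=(\alpha-1)\frac{x_i}{\ell}\,\omega,\qquad
\partial_i\partial_j\omega=
(\alpha-1)(\alpha-2)\frac{x_ix_j}{\ell^2}\,\omega ,
$$
whence \eqref{euler}. The vector field
$\xi=\frac{x_ix_j}{\ell}\bigl(\frac{\partial}{\partial x_i}-
\frac{\partial}{\partial x_j}\bigr)$ is tangent to the chart and lifts
to $U$, and
$$
d(\iota_\xi\omega)=\Bigl(\alpha\,\frac{x_j-x_i}{\ell}
+(\alpha-2)(s_i-s_j)\frac{x_ix_j}{\ell^2}\Bigr)\omega .
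$$
Multiplying by $\alpha-1$, we get \eqref{EPD} in cohomology. The claim
is proved.

In both cases $\phi,\partial_1\phi,\dots,\partial_n\phi$ is a frame
over $\M$, hence so is $\partial_0\phi,\dots,\partial_n\phi$, by
\eqref{euler}. Equation \eqref{EPD} expresses the mixed second
derivatives in the latter frame. Applying $\partial_j$ to
\eqref{euler} then does the same for $\partial_j^2\phi$, as
$s_j\neq0$. So the two connections have the same matrix, and
$\partial_i\omega\mapsto\partial_i\eta$ is a flat isomorphism. It
sends $\omega$ to $\eta$ by \eqref{euler}.
\end{proof}

\section{The maximal families and their ball quotients}
We first state the two results quoted in the introduction.

\begin{theorem}[{\cite[Theorem 6]{LTYZ}}]\label{finite}
Suppose that the universal family over a moduli space of polarized CY
manifolds with level structure has Yukawa coupling of length one. Then
Shafarevich's conjecture holds: over a fixed smooth quasi-projective
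curve there are only finitely many non-isotrivial families belonging
to this moduli space.
\end{theorem}

Let $S\supset\M$ be the moduli space of stable ordered $m$-tuples in
$\P^1$, that is, of tuples in which no $r$ points coincide. For
$n=3,5,9$ we have $r=3,4,6$ and $(1-2\alpha)^{-1}=3,2,\frac32$. So the
weights satisfy condition INT of \cite{DM} in the first two cases, and
condition $\Sigma$INT of \cite{Mo} in the third.

\begin{theorem}[{\cite{DM}, \cite{Mo}; see also \cite[\S3]{Lo}}]\label{DMthm}
Let $n=3,5$ or $9$. Put $\Sigma=1$ for $n=3,5$ and
$\Sigma=\mathfrak S_{12}$ for $n=9$. Let $\B^n$ be the ball of
positive lines in a fiber of $\V$. There is a lattice
$\Gamma\subset PU(1,n)$, containing the projective monodromy group of
$\V$ with finite index, such that $s\mapsto\C\eta$ extends to an
isomorphism of varieties
$$
S/\Sigma\simeq\Gamma\backslash\B^n .
$$
For $n=3$, the map $\B^3\to S$ is unramified over $\M$, and has
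ramification index $3$ along each component of the divisor
$S\setminus\M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) This follows from Propositions \ref{CY} and \ref{KS}, since a
family over a smooth base with bijective Kodaira-Spencer map is
versal.

(ii) By Corollary \ref{flat}, we have $\theta^{n,0}\neq0$, and the
step $F^{n-1}$ of the Hodge filtration is the flat subbundle defined
by $\HH_\chi$. So $\theta^{n-1,1}=0$ and $\varsigma(\tilde f_n)=1$. By
maximality, the fibers of $\tilde f_n$ fill an open subset of their
component of the moduli space. Hence $\theta^2$ vanishes on the whole
component, and Theorem \ref{finite} applies.

(iv) We include the case $n=3$. For $r=3,4,6$, the only faithful
characters of $\mu_r$ are $\chi$ and $\bar\chi$. Let
$\W\subset R^n\tilde f_{n*}\Q$ be the kernel of the $r$-th cyclotomic
polynomial evaluated at a generator of $\mu_r$. It is a sub-variation
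of Hodge structure with
$$
\W\otimes\C=\HH_\chi\oplus\overline{\HH_\chi}.
$$
It is primitive, by Corollary \ref{flat} and $H^{n,1}=H^{n,2}=0$, so
the cup product polarizes it. The resulting hermitian form $h$ on
$\HH_\chi$, normalized by $h(\omega,\omega)>0$, has signature $(1,n)$.
The Hodge components of $\W$ are $\C\omega$, its orthogonal complement
in $\HH_\chi$, and their conjugates. So the period map of $\W$ is
$s\mapsto\C\omega$, with values in the ball of $h$-positive lines.

By Theorem \ref{DMthm} and Borel's density theorem, $\V$ is
irreducible, so its flat hermitian form is unique up to a scalar. The
isomorphism of Proposition \ref{PF} therefore identifies the two balls
and the two period maps. Hence the period map of $\W$ embeds
$\M/\Sigma$ in $\Gamma\backslash\B^n$ as a Zariski open subset.

A fiber of $\W$ is a hermitian space over the imaginary quadratic
field $\Q(\mu_r)$, and the monodromy preserves its integral classes.
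So the projective monodromy group lies in an arithmetic subgroup of
$PU(1,n)$. Being a lattice, it has finite index there. Thus $\Gamma$
is arithmetic.

(iii) For $n=3$, Corollary \ref{flat} gives $\W=R^3\tilde f_{3*}\Q$.
So the period map of $\tilde f_3$ itself is the inclusion
$\M\subset S=\Gamma\backslash\B^3$, and it remains to extend the
family. We do so by letting the equations \eqref{linear} degenerate.

Let $G$ be the variety of $3$-planes in $\P^5$ defined by a $2\times6$
matrix whose columns are nonzero and form a stable sextuple in $\P^1$.
The torus $\T$ rescales the columns. A stable sextuple contains three
distinct points, so $S$ is smooth and $G\to S$ is a principal
$\T$-bundle (the correspondence of \cite{GM}). The columns of
\eqref{linear} represent $s_0,\dots,s_3,0,\infty$, so $s\mapsto P_s$
is a section over $\M$. As for line bundles, a principal $\T$-bundle
with a section over $\M$ amounts to a divisor $\delta$ supported on
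$S\setminus\M$, with coefficients in the cocharacter lattice $N$ of
$\T$.

Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite
index. Put $S'=\Gamma'\backslash\B^3$ and $\Pi=\Gamma/\Gamma'$, and
let $\M'\subset S'$ be the inverse image of $\M$. By the last assertion
of Theorem \ref{DMthm}, the pull-back of $\delta$ to the smooth variety
$S'$ has coefficients in $3N$, hence in the cocharacter lattice of
$\tilde\T$. It thus defines a $\Pi$-equivariant principal
$\tilde\T$-bundle $Q\to S'$, trivialized over $\M'$, together with a
$\tilde\T$-equivariant map $Q\to G$, $q\mapsto P_q$. Set
$$
\sX'=\{(p,q)\in\tilde Y\times Q:\ \rho(p)\in P_q\}/\tilde\T .
$$
This is projective over $S'$, and over $\M'$ it is the pull-back of
$\tilde f_3$.

No column of the matrix is zero, so $P_q$ contains no coordinate
point, and hence no orbit of $\T$. Thus $\rho^{-1}(P_q)$ contains no
boundary divisor of the fivefold $\tilde Y$. As $\rho$ is finite on the
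open orbit, every fiber of $\sX'\to S'$ is a three-dimensional complete
intersection in $\tilde Y$. So $\sX'$ is flat over $S'$, and hence
over $S$. The quotient $\sX'/\Pi\to S$ is projective, and it is flat
because its structure sheaf is a direct summand of the direct image of
$\sO_{\sX'}$. Over $\M$ it is $\tilde f_3$. This is the required
Shimura family.
\end{proof}

We end with three comments.

\begin{remark}\label{final}
(i) The fibers added in Theorem \ref{main}(iii) cannot be smooth,
because the local monodromy along $S\setminus\M$ is nontrivial. Over
the level cover $S'$, all fibers are Gorenstein with trivial dualizing
sheaf, by Lemma \ref{toric}(a) and adjunction. The Hodge structures of
the triple covers branched along stable arrangements are studied in
\cite{SX}.

(ii) For $n=9$, the period map behaves like $(s_i-s_j)^{2/3}$
transversally to the divisor $s_i=s_j$. So it is not injective on $\M$
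modulo monodromy, and the uniformization has to be understood modulo
$\Sigma$.

(iii) Section \ref{sec:res} works equally for $r$-fold covers branched
along $m=rd=n+1+d$ hyperplanes, for any $n\geq3$ and $d\geq2$. One
replaces $\sO(2)$ by $\sO(d)$ and \eqref{linear} by $d$ equations. The
value $d=2$ is first needed in Lemma \ref{count}, where it leaves no
room in the $\chi$-eigenspace beyond $H^{n,0}\oplus H^{n-1,1}$.
\end{remark}

\begin{thebibliography}{KKMS}

\bibitem[Ar]{Ar} D. Arapura, \emph{Hodge theory of cyclic covers
branched over a union of hyperplanes}, Canad. J. Math. 66 (2014),
505--524.

\bibitem[Ba]{Ba} V. Batyrev, \emph{Dual polyhedra and mirror symmetry
for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3
(1994), 493--535.

\bibitem[Ca]{Ca} B. C. Carlson, \emph{Lauricella's hypergeometric
function $F_D$}, J. Math. Anal. Appl. 7 (1963), 452--470.

\bibitem[CvS]{CvS} S. Cynk, D. van Straten, \emph{Infinitesimal
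deformations of double covers of smooth algebraic varieties}, Math.
Nachr. 279 (2006), 716--726.

\bibitem[DHZ]{DHZ} D. Dais, M. Henk, G. Ziegler, \emph{All abelian
quotient c.i.-singularities admit projective crepant resolutions in
all dimensions}, Adv. Math. 139 (1998), 194--239.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of
hypergeometric functions and non-lattice integral monodromy}, Publ.
Math. IH\'ES 63 (1986), 5--89.

\bibitem[DK]{DK} I. Dolgachev, M. Kapranov, \emph{Arrangements of
hyperplanes and vector bundles on $\P^n$}, Duke Math. J. 71 (1993),
633--664.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties},
Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem[GM]{GM} I. M. Gelfand, R. MacPherson, \emph{Geometry in
Grassmannians and a generalization of the dilogarithm}, Adv. Math. 44
(1982), 279--312.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat,
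\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer,
1973.

\bibitem[LTYZ]{LTYZ} K. Liu, A. Todorov, S.-T. Yau, K. Zuo,
\emph{Finiteness of subfamilies of Calabi-Yau $n$-folds over curves
with maximal length of Yukawa-coupling}, Pure Appl. Math. Q. 7 (2011);
arXiv:1010.4141.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Uniformization by Lauricella
functions: an overview of the theory of Deligne-Mostow}, in:
Arithmetic and geometry around hypergeometric functions, Progr. Math.
260, Birkh\"auser, 2007; arXiv:math/0507534.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Generalized Picard lattices
arising from half-integral conditions}, Publ. Math. IH\'ES 63 (1986),
91--106.

\bibitem[SX]{SX} M. Sheng, J. Xu, \emph{A global Torelli theorem for
certain Calabi-Yau threefolds}, arXiv:1906.12037.

\bibitem[SXZ]{SXZ} M. Sheng, J. Xu, K. Zuo, \emph{Maximal families of
Calabi-Yau manifolds with minimal length Yukawa coupling}, Commun.
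Math. Stat. 1 (2013), 73--92; arXiv:1211.3646.

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, \emph{Complex multiplication,
Griffiths-Yukawa couplings, and rigidity for families of
hypersurfaces}, J. Algebraic Geom. 14 (2005), 481--528.

\bibitem[YZ]{YZ} C. Yu, Z. Zheng, \emph{Calabi-Yau varieties via
cyclic covers, and complex hyperbolic structures for their moduli
spaces}, arXiv:2401.04006.

\end{thebibliography}

\end{document}
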